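# Sharp rates for robust sparse signal detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the number of samples needed to test whether an $s$-sparse Gaussian mean in $\mathbb R^d$ is zero or has norm at least $\gamma$, when an $\varepsilon$-fraction of the samples is adversarially replaced. For $\gamma\ge C\varepsilon$ and constant error probability, it is
$$
\frac{s}{\gamma^2}\log\Big(1+\frac{\sqrt d}{s}+\frac{\varepsilon^2d}{\gamma^2s}\Big).
$$
This settles a question of George and Canonne. Even for $s=d$, the answer was known only up to logarithmic factors. We also obtain the sharp dependence on the error probability, and sharp rates for $\ell_q$ balls and sparse linear regression. The main tool is an amplification argument: adding independent copies of the signal reduces the problem to one in which crude tests are optimal.

## 1. The problem and previous results

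We observe $n$ independent samples $Z=(Z_1,\dots,Z_n)$ from one of two models.

* **Mean model:** $Z_i=X_i\sim N(\theta,I_d)$.
* **Regression model:** $Z_i=(X_i,Y_i)$, where $X_i\sim N(0,I_d)$, $Y_i=\langle X_i,\theta\rangle+\xi_i$, and $\xi_i\sim N(0,1)$ is independent of $X_i$.

Write $P_\theta$ and $E_\theta$ for the law of $Z$ and its expectation. Let $\operatorname{Ham}(z,z')=\#\{i:z_i\ne z_i'\}$. A possibly randomized adversary, who knows $\theta$, the test and $Z$, replaces $Z$ by some $\tilde Z$ with $\operatorname{Ham}(Z,\tilde Z)\le\varepsilon n$. This is the $\varepsilon$-corruption model of George and Canonne [1].

A set $\Theta\subset\mathbb R^d$ is **detectable** if some test based on $\tilde Z$ distinguishes $\theta=0$ from $\theta\in\Theta$, with both error probabilities at most $\delta$, against every adversary.

Let $\|\cdot\|$ be the Euclidean norm. Let $\|\theta\|_{(s)}$ be the Euclidean norm of the $\min(s,d)$ coordinates of $\theta$ of largest modulus. Put
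$$
\Theta_s(\gamma)=\{\theta:\|\theta\|_0\le s,\ \|\theta\|\ge\gamma\}\ \subset\ \Theta_s^+(\gamma)=\{\theta:\|\theta\|_{(s)}\ge\gamma\}.
$$

For constant $\delta$, the best previous results I know are the following.

* **No corruption.** The sample complexity in the mean model has order $\gamma^{-2}s\log(1+\sqrt d/s)$ [2]. For regression see [3].
* **Sparse means.** George and Canonne [1], building on [4], proved the lower bound $\Omega((\varepsilon/\gamma)^4s\log(ed/s))$. Robust estimation gives the upper bound $O(\gamma^{-2}s\log(ed/s))$. They left the dependence on $\varepsilon$ and $\gamma$ open and conjectured that it is $\varepsilon^2/\gamma^4$. For $\ell_q$ balls, their bounds differ by a logarithm even when $\varepsilon$ and $\gamma$ are constant.
* **Dense means.** For $s=d$, Narayanan [5] and Canonne, Hopkins, Li, Liu and Narayanan [6] obtained $\tilde\Theta(\sqrt d/\gamma^2+d\varepsilon^2/\gamma^4)$. The upper bounds lose logarithmic factors and require $\gamma/\varepsilon$ to exceed a power of a logarithm. Li and Neykov [7] treat quadratically convex constraints, also up to logarithmic factors.
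* **Private testing.** Hung [8] found the separation radius for differentially private sparse mean testing and regression detection, in broader distribution classes, up to a cubed logarithm. Through the correspondence between privacy and robustness used in [6], this identifies the polynomial order of the robust rates.
* **Robust regression.** For small $\gamma$, $\varepsilon=\gamma/C$ and $s=d^{1-\Omega(1)}$, George and Canonne proved the lower bound $\Omega(\min\{s\log d,\gamma^{-4}\})$.

## 2. Results

Fix $\bar\varepsilon<1/2$. Throughout,
$$
n\ge1,\qquad 1\le s\le d,\qquad 0\le\varepsilon\le\bar\varepsilon,\qquad 0<\delta\le1/3,\qquad \gamma>0.
$$
We set $c=1/30$. Other constants depend only on $\bar\varepsilon$ unless stated otherwise. Define
$$
L=n\varepsilon^2+\log\frac1\delta,\qquad \Psi(s,L)=L+s\log\Big(1+\frac{\sqrt{dL}}s\Big).
$$

**Theorem 1 (mean model).** There is a constant $C$ such that:

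* (a) if $n\gamma^2\le c\,\Psi(s,L)$, then $\Theta_s(\gamma)$ is not detectable;
* (b) if $n\gamma^2\ge C\,\Psi(s,L)$, then $\Theta_s^+(\gamma)$, and hence $\Theta_s(\gamma)$, is detectable.

Thus corruption costs the same, up to constants, as demanding error probability $\delta e^{-n\varepsilon^2}$ on clean data. In particular, detection is impossible for every $n$ when $\gamma\le\sqrt c\,\varepsilon$.

**Corollary 2 (sample complexity).** Let $\ell=\log(1/\delta)$ and
$$
N=\frac1{\gamma^2}\left[\ell+s\log\Big(1+\frac{\sqrt{d\ell}}s+\frac{\varepsilon^2d}{\gamma^2s}\Big)\right].
$$
There are constants $c',C'>0$ such that, in the mean model with $\gamma\ge C'\varepsilon$, the set $\Theta_s(\gamma)$ is detectable for every $n\ge C'N$ and for no $n\le c'N$.

For $\delta=1/3$ this has three consequences.

1. **The dense rate has no logarithms.** For $s=d$ we get $N\asymp\sqrt d/\gamma^2+d\varepsilon^2/\gamma^4$, down to $\gamma=C'\varepsilon$.

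2. **Corruption moves the phase transition** from $\sqrt d$ to $s_*=\sqrt d+\varepsilon^2d/\gamma^2$. We have $N\asymp\gamma^{-2}s\log(es_*/s)$ for $s\le s_*$, and $N\asymp s_*/\gamma^2$ for $s\ge s_*$. The disappearance of the transition observed in [1] is the case $s_*\asymp d$.

3. **The conjectured lower bound is true, but not always sharp.** Concavity of the logarithm gives $N\gtrsim(\varepsilon^2/\gamma^4)s\log(ed/s)$, which improves the bound of [1] by a factor $\varepsilon^{-2}$. However, take $s=\lceil\sqrt d\rceil$, $\gamma=1$ and $\varepsilon^2=1/\log d$. This bound and the uncorrupted complexity are then both $O(\sqrt d)$, whereas $N\asymp\sqrt d\log d$.

**Corollary 3 ($\ell_q$ balls).** Let $0<q<2$, $\gamma\le R$, and
$$
m=\max\{u\in\{1,\dots,d\}:\gamma^2u^{2/q-1}\le R^2\}.
$$
The thresholds of Theorem 1 and Corollary 2, with $s=m$, hold for the alternative $\{\theta:\|\theta\|_q\le R,\ \|\theta\|\ge\gamma\}$. The constants may also depend on $q$.

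**Theorem 4 (regression model).** Assume $\delta\ge e^{-2n}$, and let $\Psi_{\rm reg}=\min\{\sqrt{nL},\Psi(s,L)\}$. There is a constant $C$ such that $\Theta_s(\gamma)$ is not detectable if $n\gamma^2\le c\,\Psi_{\rm reg}$, and is detectable if $n\gamma^2\ge C\,\Psi_{\rm reg}$.

If $\gamma^2\le c\varepsilon$, then $n\gamma^2\le c\sqrt{nL}$ for all $n$. If also $\gamma\ge C'\varepsilon$, the computation proving Corollary 2 shows that regression has sample complexity of order $N$. In the setting of [1] this is $\gamma^{-2}s\log d$, compared with their lower bound $\min\{s\log d,\gamma^{-4}\}$.

**Corollary 5 (privacy).** Let $0<\alpha\le1$ and $n\alpha\ge12$. In the uncorrupted mean model, the threshold for $\alpha$-differentially private detection of $\Theta_s(\gamma)$ with error $1/3$ is
$$
n\gamma^2\asymp\Psi\big(s,\,1+1/(n\alpha^2)\big).
$$

**Scope.** These results are information-theoretic. The tests come partly from a minimax argument, and I do not claim that they are efficient. The lower bounds use the adaptivity of the adversary. This is necessary, since the rate against oblivious adversaries can be smaller [6].

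## 3. Standard tools

Let $\mathcal F$ be the class of Borel functions $f$ of the sample, with values in $[0,n]$, such that $|f(z)-f(z')|\le\operatorname{Ham}(z,z')$. The first three facts below can be found in [9].

* **Marton's inequality.** If $P$ is a product law and $Q$ is any law, there is a coupling $Z\sim P$, $Z'\sim Q$ with $E\operatorname{Ham}(Z,Z')\le\sqrt{n\operatorname{KL}(Q\|P)/2}$.
* **McDiarmid's inequality.** Under a product law, each $f\in\mathcal F$ satisfies $P(\pm(f-Ef)\ge t)\le e^{-2t^2/n}$.
* **Gaussian concentration.** If $F:\mathbb R^d\to\mathbb R$ is 1-Lipschitz and $G\sim N(0,I_d)$, then $\operatorname{Var}F(G)\le1$ and $P(\pm(F(G)-EF(G))\ge t)\le e^{-t^2/2}$.
* **Minimax theorem** [10]. Let $A$ be a compact convex subset of a Hausdorff topological vector space, and let $B$ be convex. If $g:A\times B\to\mathbb R$ is affine in each variable and upper semicontinuous in the first, then $\max_A\inf_Bg=\inf_B\max_Ag$.

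We write $\omega=\sqrt{dL}/s$, so that $\Psi(s,L)=L+s\log(1+\omega)$. We often use
$$
\log(1+x)\ge\frac{x}{1+x},\qquad \log(1+Ax)\le A\log(1+x)\qquad(x\ge0,\ A\ge1).
$$
In particular, $\Psi(s,AL)\le A\Psi(s,L)$ for $A\ge 1$.

## 4. Lower bounds

Hamming transport was used for robust testing by Acharya, Sun and Zhang [11]. Marton's inequality was used for private testing in [8, 12]. We combine it with a second-moment bound in the range where the divergence may be large.

For a finitely supported prior $\nu$, write $P_\nu=\int P_\theta\,d\nu(\theta)$, with expectation $E_\nu$.

**Lemma 6.** If $\Theta$ is detectable and $\nu$ is supported on $\Theta$, then $D:=\operatorname{KL}(P_\nu\|P_0)\ge L/12$.

*Proof.* Let $\phi(z)$ be the rejection probability of a valid test. When the adversary does nothing, $E_0\phi\le\delta$ and $E_\nu\phi\ge1-\delta$. Data processing gives
$$
D\ge(1-2\delta)\log\frac{1-\delta}\delta\ge\frac16\log\frac1\delta,
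$$
where we used $1-\delta\ge\sqrt\delta$.

Suppose $\varepsilon>0$, and take Marton's coupling of $Z\sim P_0$ and $Z'\sim P_\nu$. Under the null, the adversary draws $Z'$ given $Z$. It outputs $Z'$ if $\operatorname{Ham}(Z,Z')\le\varepsilon n$, and $Z$ otherwise. By Markov's inequality,
$$
\delta\ge E\phi(Z')-P(\operatorname{Ham}(Z,Z')>\varepsilon n)\ge1-\delta-\sqrt{D/(2n\varepsilon^2)}.
$$
Hence $D\ge2n\varepsilon^2/9$, which also holds when $\varepsilon=0$. Average the two bounds. ∎

Define a prior $\nu_*$ on $\Theta_s(\gamma)$ as follows. Take $s$ disjoint blocks of $b=\lfloor d/s\rfloor\ge d/(2s)$ coordinates. Independently in each block, choose one coordinate uniformly and give it the value $\pm\gamma/\sqrt s$, with a uniform sign. All other coordinates are zero.

**Lemma 7.** Let $\theta,\theta'$ be independent with law $\nu_*$. For any $L>0$, if $0\le t\gamma^2\le c\Psi(s,L)$, then $\log Ee^{t\langle\theta,\theta'\rangle}\le2cL$.

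*Proof.* If $t\gamma^2\le2cL$, use $\langle\theta,\theta'\rangle\le\gamma^2$. Otherwise $t\gamma^2/s\le2c\log(1+\omega)$. By independence of the blocks,
$$
\log Ee^{t\langle\theta,\theta'\rangle}=s\log\Big(1+\frac{\cosh(t\gamma^2/s)-1}b\Big)\le\frac{2s^2}d\big(\cosh(t\gamma^2/s)-1\big).
$$
The power series gives $\cosh(2cx)-1\le4c^2(\cosh x-1)$. Also
$$
\cosh\log(1+\omega)-1=\frac{\omega^2}{2(1+\omega)}\le\frac{\omega^2}2.
$$
So the bound is at most $4c^2s^2\omega^2/d=4c^2L\le2cL$. ∎

**Proof of Theorem 1(a).** By Jensen's inequality and Lemma 7,
$$
\operatorname{KL}(P_{\nu_*}\|P_0)\le\log E_0\Big(\frac{dP_{\nu_*}}{dP_0}\Big)^2=\log Ee^{n\langle\theta,\theta'\rangle}\le\frac L{15}.
$$
Lemma 6 shows that $\Theta_s(\gamma)$ is not detectable. ∎

**Proof of the lower bound in Theorem 4.** The hypothesis gives $n\gamma^4\le c^2L$. Since $L\le9n/4$, it also gives $\gamma\le1$.

We use the standard device of matching the response variance. Let $P_*$ be the law of $n$ independent pairs in which $X\sim N(0,I_d)$ and $Y\sim N(0,1+\gamma^2)$ are independent. The responses have the same law under $P_*$ and $P_{\nu_*}$. Therefore
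$$
\operatorname{KL}(P_{\nu_*}\|P_0)=\operatorname{KL}(P_{\nu_*}\|P_*)+\frac n2\big(\gamma^2-\log(1+\gamma^2)\big)\le\operatorname{KL}(P_{\nu_*}\|P_*)+\frac{n\gamma^4}4.
$$

Divide $Y$ by $\sqrt{1+\gamma^2}$. A single pair is then standard Gaussian under $P_*$. Under $P_\theta$ with $\|\theta\|=\gamma$, its covariance is $I+A_\theta$, where
$$
A_\theta=\frac1{\sqrt{1+\gamma^2}}\begin{pmatrix}0&\theta\\ \theta^\top&0\end{pmatrix}.
$$
Since $\|A_\theta\|_{\rm op}<1$, the following Gaussian integral converges:
$$
E_*\Big[\frac{dP_\theta}{dP_*}\frac{dP_{\theta'}}{dP_*}\Big]=\det(I-A_\theta A_{\theta'})^{-n/2}=(1-w)^{-n},\qquad w=\frac{\langle\theta,\theta'\rangle}{1+\gamma^2}.
$$
Here $|w|\le\min(1/2,\gamma^2)$, so $-\log(1-w)\le w+w^2\le w+\gamma^4$. Jensen's inequality and Lemma 7 with $t=n/(1+\gamma^2)$ give
$$
\operatorname{KL}(P_{\nu_*}\|P_0)\le2cL+\tfrac54n\gamma^4\le\big(2c+\tfrac54c^2\big)L<L/12.
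$$
Apply Lemma 6. ∎

## 5. Duality and amplification

This section applies to both models. For a finitely supported prior $\nu$, define
$$
W(\nu)=\sup_{f\in\mathcal F}\,(E_\nu f-E_0f).
$$
This is the dual form of the Hamming transport distance between $P_\nu$ and $P_0$.

**Lemma 8.** If $W(\nu)\ge4\sqrt{nL}$ for every finitely supported $\nu$ on $\Theta$, then $\Theta$ is detectable.

*Proof.* View $\mathcal F$ as a bounded convex subset of $L^2(P_0)$. It is closed: a convergent sequence has an almost everywhere convergent subsequence, and the pointwise limsup of that subsequence belongs to $\mathcal F$. Hence $\mathcal F$ is weakly compact.

Since $P_\nu\ll P_0$, bounded convergence shows that the affine map $f\mapsto E_\nu f-E_0f$ is norm continuous on $\mathcal F$. Its superlevel sets are closed and convex, hence weakly closed. The minimax theorem therefore gives a single $f\in\mathcal F$ with
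$$
E_\theta f-E_0f\ge4\sqrt{nL}\qquad\text{for all }\theta\in\Theta.
$$

Put $\tau=E_0f+2\sqrt{nL}$. By McDiarmid's inequality, except with probability $e^{-2L}\le\delta$, we have $f(Z)\le\tau-\sqrt{nL}$ under the null and $f(Z)>\tau+\sqrt{nL}$ under any given $\theta\in\Theta$. Corruption changes $f$ by at most $\varepsilon n\le\sqrt{nL}$. So the test that rejects when $f(\tilde Z)>\tau$ succeeds. ∎

The next lemma is the key step. Let $\theta_1,\dots,\theta_k\sim\nu$ and uniform signs $\sigma_1,\dots,\sigma_k$ all be independent. Let $\nu_k$ be the law of $S_k=\sum_{j\le k}\sigma_j\theta_j$.

**Lemma 9 (amplification).** For every integer $k\ge1$:

* (i) $W(\nu)\ge W(\nu_k)/k$.
* (ii) If $\nu$ is supported on $\Theta_s^+(\gamma)$, then $\|S_k\|_{(ks)}^2\ge k\gamma^2/2$ with probability at least $1/12$.

*Proof.* (i) For $a\in\mathbb R^d$ and $\sigma=\pm1$, let $T_{a,\sigma}$ act on each observation by
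$$
x\mapsto a+\sigma x\quad\text{(mean model)},\qquad (x,y)\mapsto(x,\langle x,a\rangle+\sigma y)\quad\text{(regression model)}.
$$
This map preserves Hamming distance and sends $P_\theta$ to $P_{a+\sigma\theta}$. For $f\in\mathcal F$ we have $f\circ T_{a,\sigma}\in\mathcal F$, and so
$$
\int\big(E_{a+\sigma\theta}f-E_af\big)\,d\nu(\theta)\le W(\nu).
$$
Take $a=S_{j-1}$ and $\sigma=\sigma_j$, with $S_0=0$, and average. This gives $E_{\nu_j}f-E_{\nu_{j-1}}f\le W(\nu)$. Sum over $j\le k$ and take the supremum over $f$.

(ii) Condition on $\theta_1,\dots,\theta_k$. Let $U$ be the union of their sets of $s$ largest coordinates, so $|U|\le ks$. Let $a_j$ be the restriction of $\theta_j$ to $U$, and put $V=\|\sum_j\sigma_ja_j\|^2\le\|S_k\|_{(ks)}^2$. Then
$$
EV=\sum_j\|a_j\|^2\ge k\gamma^2,\qquad \operatorname{Var}V=4\sum_{i<j}\langle a_i,a_j\rangle^2\le2(EV)^2.
$$
The Paley–Zygmund inequality gives $P(V\ge EV/2)\ge(EV)^2/(4EV^2)\ge1/12$. ∎

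Informally, the lemma replaces $(s,\gamma,\varepsilon)$ by $(ks,\sqrt k\gamma,k\varepsilon)$. We increase $k$ until the corruption level is comparable either to the signal strength or to 1. In the first case, a scan over all sparse directions is optimal. In the second, a union bound over all subsets of the sample is affordable.

## 6. Upper bounds

### 6.1 Weak signals

We apply a halfspace-count statistic, of the kind underlying Tukey depth, to the amplified prior.

**Proposition 10.** For every $M\ge1$ there is $K=K(M)$ with the following property. If
$$
K\Psi(s,L)\le n\gamma^2\le M\sqrt{nL},
$$
then $\Theta_s^+(\gamma)$ is detectable in the mean model, and $\Theta_s(\gamma)$ is detectable in the regression model.

*Proof.* **The statistic.** Fix an integer $u\ge1$. In each coordinate subspace of dimension $\min(u,d)$, choose a $1/2$-net of the unit sphere with at most $5^{\min(u,d)}$ points. Let $\mathcal N$ be the union of these nets. Then
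$$
\max_{v\in\mathcal N}\langle v,\theta\rangle\ge\tfrac12\|\theta\|_{(u)},\qquad \log|\mathcal N|\le5u\log(1+d/u).
$$
For $u\le d$, the second bound follows from $|\mathcal N|\le(5ed/u)^u$ and $5e\le2^4$. For $u>d$, it follows from $|\mathcal N|\le5^d$ and $u\log(1+d/u)\ge d\log2$.

In the mean and regression models respectively, define $f\in\mathcal F$ by
$$
f=\max_{v\in\mathcal N}\#\{i:\langle v,x_i\rangle>0\},\qquad f=\max_{v\in\mathcal N}\#\{i:y_i\langle v,x_i\rangle>0\}.
$$
Under the null, each count is $\operatorname{Bin}(n,1/2)$. The sub-Gaussian maximal inequality gives
$$
E_0f\le\frac n2+\sqrt{\frac n2\log|\mathcal N|}.\tag{1}
$$

Given $\theta$, let $t=\|\theta\|_{(u)}$ and choose $v\in\mathcal N$ with $\langle v,\theta\rangle\ge t/2$. In the mean model, each index is counted with probability at least $\Phi(t/2)$, where $\Phi$ is the standard normal distribution function. In the regression model with $u$-sparse $\theta$, the Gaussian sign-correlation formula gives probability at least $\frac12+\frac1\pi\arcsin\frac{t}{2\sqrt{1+t^2}}$. Both are at least $\frac12+\frac19\min(1,t)$. Hence
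$$
E_\theta f\ge\frac n2+\frac n9\min(1,\|\theta\|_{(u)}).\tag{2}
$$

**The choice of $k$.** Put
$$
a=\min\Big(\frac1M,\frac1{1280}\Big),\qquad K=\frac2{a^2},\qquad k=\Big\lfloor\frac{a^2n\gamma^2}L\Big\rfloor.
$$
Since $a^2n\gamma^2/L\ge2$, we have
$$
k\ge\frac{a^2n\gamma^2}{2L}\ge\frac{\Psi(s,L)}L\ge\frac{s\omega}{(1+\omega)L}.
$$
Using $dL=s^2\omega^2$, we get $d/(ks)\le\omega(1+\omega)$. Consequently,
$$
s\log\Big(1+\frac d{ks}\Big)\le2s\log(1+\omega)\le a^2n\gamma^2.\tag{3}
$$
Also $k\gamma^2\le a^2n\gamma^4/L\le a^2M^2\le1$.

**Conclusion.** Let $\nu$ be a finitely supported prior on the alternative, and take $u=ks$. In the regression model $S_k$ is $u$-sparse, so (2) applies in both models. By (1)–(3) and Lemma 9(ii),
$$
W(\nu_k)\ge\frac n{108}\sqrt{\frac k2}\,\gamma-\sqrt{\frac52}\,a\,n\sqrt k\,\gamma\ge\frac{n\sqrt k\,\gamma}{320}.
$$
Lemma 9(i) now gives
$$
W(\nu)\ge\frac{n\gamma}{320\sqrt k}\ge\frac{\sqrt{nL}}{320a}\ge4\sqrt{nL}.
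$$
Apply Lemma 8. ∎

### 6.2 A test for constant corruption

We first construct a Lipschitz variant of the thresholded $\chi^2$ statistics used in [2, 13]. Let $G\sim N(0,I_d)$.

**Lemma 11.** For every integer $u\ge1$ and every $\lambda\ge1$, there is a 1-Lipschitz $F:\mathbb R^d\to\mathbb R$ such that
$$
\|\mu\|_{(u)}^2\ge24\Psi(u,\lambda^2)\quad\Longrightarrow\quad EF(\mu+G)\ge EF(G)+\lambda.
$$

*Proof.* Put $w=\lambda\sqrt d/u$ and $t=2\sqrt{\log(1+w)}$. Let $F$ be the Euclidean distance to the cube $[-t,t]^d$. Then
$$
EF(\mu+G)^2=\sum_jh(\mu_j),\qquad h(a)=E(|a+g|-t)_+^2,\quad g\sim N(0,1).
$$
With $\varphi$ the standard normal density, $h(0)=2\int_0^\infty x^2\varphi(t+x)\,dx\le e^{-t^2/2}$. So $B:=\sqrt{dh(0)}$ satisfies
$$
EF(G)\le B,\qquad \lambda B\le\frac{uw}{1+w}\le u\log(1+w).
$$

The function $h$ is even. Its second derivative $h''(a)=2P(|a+g|>t)$ is nonnegative, and is at least 1 for $|a|\ge t$. Hence
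$$
h(a)-h(0)\ge\tfrac12(|a|-t)_+^2\ge\max\{0,\ a^2/4-t^2/2\}.
$$
Use the second term of the maximum on the $\min(u,d)$ largest coordinates, and the first term on the rest. This gives
$$
\begin{aligned}
EF(\mu+G)^2&\ge B^2+\tfrac14\|\mu\|_{(u)}^2-2u\log(1+w)\\
&\ge B^2+6\lambda^2+4u\log(1+w)\ \ge\ (B+2\lambda)^2.
\end{aligned}
$$
Since $\operatorname{Var}F(\mu+G)\le1$, we conclude that $EF(\mu+G)\ge B+2\lambda-1\ge EF(G)+\lambda$. ∎

As in [6], we obtain robustness by examining subsets of the sample.

**Lemma 12.** Consider the mean model. Let $u\ge1$ and $1\le r\le n$ be integers, let $0<\beta<1$, and put $\Lambda=n+\log(1/\beta)$. There is $f\in\mathcal F$, with values in $[0,n-r+1]$, such that $P_0(f=0)\ge1-\beta$ and
$$
r\|\theta\|_{(u)}^2\ge216\Psi(u,\Lambda)\quad\Longrightarrow\quad P_\theta(f=n-r+1)\ge1-\beta.
$$

*Proof.* Take $F$ from Lemma 11 with $\lambda=3\sqrt\Lambda$. Note that $24\Psi(u,\lambda^2)\le216\Psi(u,\Lambda)$. Call a set $I$ of $r$ sample indices *bad* if
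$$
F\Big(r^{-1/2}\sum_{i\in I}x_i\Big)>EF(G)+\lambda/2.
$$
Let $f$ be the smallest size of an index set that meets every bad set. Changing $x_i$ affects only the sets containing $i$, and these can all be met by adding $i$. Thus $f\in\mathcal F$. Moreover $0\le f\le n-r+1$, with $f=0$ when no set is bad and $f=n-r+1$ when all are bad.

Under $P_\theta$, each normalized sum has law $N(\sqrt r\,\theta,I_d)$. By Gaussian concentration, a fixed $I$ is bad under the null with probability at most $e^{-\lambda^2/8}\le e^{-\Lambda}$. By Lemma 11, the same bound holds for the probability that it is not bad under the stated alternatives. There are at most $2^n$ sets, and $2^ne^{-\Lambda}\le\beta$. ∎

### 6.3 Proof of Theorem 1(b)

Let $\eta=\sqrt{L/n}$ and $M=3\cdot10^6$. Assume $n\gamma^2\ge C\Psi(s,L)$, where $C\ge\max(M,K(M))$ is sufficiently large.

**Case 1: $\eta>1/160$.** Apply Lemma 12 with $u=s$, $\beta=\delta$ and $r=n-2\lfloor\varepsilon n\rfloor\ge(1-2\bar\varepsilon)n$. Here $\Lambda\le(160^2+1)L$. So the lemma covers all of $\Theta_s^+(\gamma)$ once $C\ge216(160^2+1)/(1-2\bar\varepsilon)$.

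With probability at least $1-\delta$, we have $f(Z)=0$ under the null and $f(Z)=2\lfloor\varepsilon n\rfloor+1$ under the alternative. The test that rejects when $f(\tilde Z)>\lfloor\varepsilon n\rfloor$ therefore succeeds.

**Case 2: $n\gamma^2\le M\sqrt{nL}$.** Apply Proposition 10.

**Case 3: $\eta\le1/160$ and $n\gamma^2>M\sqrt{nL}$.** Put $k=\lfloor1/(160\eta)\rfloor$, so that $k\ge1/(320\eta)$. Take $f$ from Lemma 12 with $u=ks$, $r=\lceil n/2\rceil$ and $\beta=1/50$. Then $\Lambda\le5n$, and
$$
\frac{\Psi(ks,\Lambda)}k\le5\left[\frac nk+s\log\Big(1+\frac{\sqrt{dn}}{ks}\Big)\right]\le1600\big[\sqrt{nL}+s\log(1+\omega)\big]\le\frac{3200\,n\gamma^2}M.
$$
Since $M\ge4\cdot216\cdot3200$, it follows that $rk\gamma^2/2\ge216\Psi(ks,\Lambda)$.

Let $\nu$ be finitely supported on $\Theta_s^+(\gamma)$. Lemmas 9(ii) and 12 give
$$
W(\nu_k)\ge(n-r+1)\Big(\frac1{12}\cdot\frac{49}{50}-\frac1{50}\Big)\ge\frac n{40}.
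$$
By Lemma 9(i), $W(\nu)\ge n/(40k)\ge4n\eta=4\sqrt{nL}$. Lemma 8 completes the proof. ∎

### 6.4 Proof of the upper bound in Theorem 4

Again let $\eta=\sqrt{L/n}$. We first show that the responses alone suffice when $\gamma^2\ge M\eta$, for a suitable $M=M(\bar\varepsilon)\ge32$. Recall that $Y_i\sim N(0,1+\|\theta\|^2)$.

Suppose $\eta\le1/32$, and take $f=\#\{i:|y_i|>1\}\in\mathcal F$. For $\|\theta\|\ge\gamma$,
$$
E_\theta f-E_0f\ge2n\varphi(1)\Big(1-\frac1{\sqrt{1+\gamma^2}}\Big)\ge\frac n8\min(1,\gamma^2)\ge4n\eta.
$$
So Lemma 8 applies.

Suppose instead $\eta>1/32$, so that $\gamma^2\ge M/32$. Put $\kappa=1/2-\bar\varepsilon$ and $p=e^{-3/\kappa}$. For $g\sim N(0,1)$, choose $t$ with $P(|g|>t)\le p$. Then choose $M$ so large that $P(|g|\sqrt{1+M/32}\le t)\le p$. Reject when at least $n/2$ observed responses have modulus greater than $t$. An error requires at least $\kappa n$ of the clean values $|Y_i|$ to fall on the wrong side of $t$. This has probability at most $2^np^{\kappa n}\le e^{-2n}\le\delta$.

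Finally, take $C\ge\max(M,K(M))$ and assume $n\gamma^2\ge C\Psi_{\rm reg}$. If $\gamma^2\ge M\eta$, we are done. Otherwise $n\gamma^2<M\sqrt{nL}$, which forces $\Psi_{\rm reg}=\Psi(s,L)$. Proposition 10 then applies. ∎

## 7. Proofs of the corollaries

**Proof of Corollary 2.** Put
$$
\zeta=\frac{n\gamma^2}s,\qquad b=\frac{\sqrt{d\ell}}s,\qquad \rho=\frac{\varepsilon^2d}{\gamma^2s}.
$$
Then $\omega^2=b^2+\rho\zeta$ and $\gamma^2N=\ell+s\log(1+b+\rho)$.

For sufficiency, let $C\ge1$ be the constant of Theorem 1. We have $\omega\le b+\sqrt{\rho\zeta}\le b+C\rho+\zeta/(4C)$. Hence $\log(1+\omega)\le C\log(1+b+\rho)+\zeta/(4C)$, and
$$
C\Psi(s,L)\le Cn\varepsilon^2+C^2\gamma^2N+n\gamma^2/4.
$$
The right side is at most $n\gamma^2$ when $\gamma^2\ge4C\varepsilon^2$ and $n\ge2C^2N$.

For necessity, detectability implies $n\gamma^2>c\Psi(s,L)$. With $w=\zeta/c$, this gives $\ell\le sw$ and $\log(1+\omega)\le w$. In particular $\log(1+b)\le w$, and
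$$
c\rho w=\rho\zeta\le(e^w-1)^2\le we^w(e^w-1)\le w(e^{2w}-1).
$$
Thus $c\log(1+\rho)\le\log(1+c\rho)\le2w$. Combining these bounds,
$$
\gamma^2N\le\ell+s\log(1+b)+s\log(1+\rho)\le(2/c+2/c^2)\,n\gamma^2.\qquad∎
$$

**Proof of Corollary 3.** With $s=m$, every vector in the support of $\nu_*$ satisfies $\|\theta\|_q^2=\gamma^2m^{2/q-1}\le R^2$. So the lower bound applies unchanged.

For the upper bound, the case $m=d$ is immediate. If $m<d$, maximality gives $R^2<\gamma^2(2m)^{2/q-1}$. When $\|\theta\|_q\le R$, each coordinate outside the $u$ largest has modulus at most $Ru^{-1/q}$. Therefore
$$
\|\theta\|^2-\|\theta\|_{(u)}^2\le R^2u^{1-2/q}.
$$
For $u=Am$ with $A=\lceil2^{1+q/(2-q)}\rceil$, the right side is at most $\gamma^2/2$. The alternative is thus contained in $\Theta^+_{\min(Am,d)}(\gamma/\sqrt2)$. Since $\Psi(\min(Am,d),L)\le A\Psi(m,L)$, Theorem 1(b) applies. The sample complexity follows as in Corollary 2. ∎

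**Proof of Corollary 5.** Put $L_\alpha=1+1/(n\alpha^2)$. The rejection probability of an $\alpha$-private test satisfies $\phi(z')\ge e^{-\alpha}\phi(z)$ whenever $\operatorname{Ham}(z,z')=1$. Hence $|\phi(z)-\phi(z')|\le\alpha\operatorname{Ham}(z,z')$ for all $z,z'$.

If both errors are at most $1/3$, Marton's inequality gives $\operatorname{KL}(P_{\nu_*}\|P_0)\ge2/(9n\alpha^2)$. Data processing bounds the same divergence below by $1/6$. It is therefore at least $L_\alpha/12$. As in the proof of Theorem 1(a), Lemma 7 forces $n\gamma^2>c\Psi(s,L_\alpha)$.

Conversely, apply Theorem 1(b) with $\delta=1/6$ and $\varepsilon=\lceil2/\alpha\rceil/n\le1/4$. Then $L\le9L_\alpha$. In every case, its proof gives $f\in\mathcal F$ and a threshold $\tau$ such that $f(Z)$ lies on the correct side of $\tau$, by a margin of at least $2/\alpha$, with probability at least $5/6$. Add Laplace noise of scale $1/\alpha$ to $f$ before comparing it with $\tau$. The resulting test is $\alpha$-private, and its error is at most $1/6+e^{-2}/2<1/3$. ∎
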